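# A short proof of the integration formula for real cycles and of the generalized Arnold–Viro inequalities

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

### 1.1. The subject of the paper

For a real projective variety of pure dimension $d\ge1$, let $\mathbb CX$ be the set of complex points, $\mathbb RX$ the set of real points, and $\overline X=\mathbb CX/\mathrm{conj}$. If $\mathbb CX$ or $\overline X$ is an oriented rational homology manifold near $\mathbb RX$, its intersection pairing induces a form $\psi$ on $H_d(\mathbb RX)$, the *complex intersection form*.

Finashin [F2] computed $\psi$ as an integral of local linking numbers with respect to the Euler characteristic, and bounded its inertia indices. This note gives shorter proofs of the integration formula [F2, Theorem 2.2.4] and of the inequalities for plane curves [F2, Theorem 1.3.1]. No result of [F2] is used. The variants of the inequalities for other varieties [F2, §§3–4] are not treated.

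### 1.2. Earlier work

For non-singular $X$, multiplication by $i$ identifies the tangent and normal bundles of $\mathbb RX$, so the self-intersection of a component is its Euler characteristic, up to sign. Arnold [Ar] derived his inequalities from this fact. Viro [V1] extended them to nodal curves (see also [Kh]), and Finashin [F1] to singularities with non-degenerate Milnor form. The general integration formula appeared in [F2] and again in the note [F3]. I have not seen the text of [F3], and the comparisons below refer to [F2].

The proof of the formula in [F2] has three steps. A vector field with standard zeros, which splits in product charts along the strata, is built by induction on the strata. Its zeros are counted by the Goresky–MacPherson Lefschetz formula [GM]. Then the contribution of each zero is computed. The proof of the inequalities passes through a smoothing, and uses a formula for the quotient of a Milnor fiber that is obtained from the Hodge theory of intersection homology.

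### 1.3. The results

Let $\mathbb CM_x$, $\mathbb RM_x$, $\overline M_x$ be the links of a point $x\in\mathbb RX$. As in [F2], call $x$ a *$\mathbb QI$-point* if $\mathbb CM_x$ is a rational homology manifold with the rational homology of $S^{2d-1}$. For even $d$, call $x$ a *$\overline{\mathbb QI}$-point* if $\overline M_x$ has this property.

Let $\Gamma,\Delta$ be $d$-cycles in $\mathbb RX$, for instance oriented components, and let $\gamma,\delta$ be the cycles they cut on $\mathbb RM_x$. Shift $\delta$ slightly in the direction $i\xi$, where $\xi$ is an outward vector field along $\mathbb RM_x$ tangent to the strata of $\mathbb RX$. The linking number of $\gamma$ with the shifted cycle $\delta_{i\xi}$ is the intersection index of the cones over these cycles. It is denoted by $\lambda_x(\Gamma,\Delta)$ if taken in $\mathbb CM_x$, and by $\overline\lambda_x(\Gamma,\Delta)$ if taken in $\overline M_x$.

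**1.3.1. Theorem.** *If $\Gamma\cap\Delta$ consists of $\mathbb QI$-points, then*
$$\langle\Gamma,\Delta\rangle_{\mathbb CX}=\int_{\Gamma\cap\Delta}\lambda_x(\Gamma,\Delta)\,d\chi(x).\tag{1-1}$$
*If $d$ is even and $\Gamma\cap\Delta$ consists of $\overline{\mathbb QI}$-points, then*
$$\langle\Gamma,\Delta\rangle_{\overline X}=\int_{\Gamma\cap\Delta}\overline\lambda_x(\Gamma,\Delta)\,d\chi(x).\tag{1-2}$$

The idea is to regard both sides as functions of a subset $K\subset\mathbb RX$. Both functions are additive, and neither changes when $K$ is slightly thickened. They agree on points by definition, and sweeping by a hyperplane shows that they agree everywhere. No zero of a vector field is ever examined, so none of the three steps above is needed.

For the second theorem, let $\mathbb CA=\{f=0\}\subset\mathbb CP^2$ be a reduced real curve of degree $2k$, and let $X$ be the double plane $w^2=f$. The other real structure is obtained by replacing $f$ with $-f$. We use the following notation.

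- $r$ is the number of irreducible components of $\mathbb CA$. We put $\nu=1$ if one of them has odd degree, and $\nu=0$ otherwise.
- $\mu_x^\pm$, $\mu_x^0$ are the inertia indices and the nullity of the Milnor form of a singular point $x\in\mathbb CX$. Their sums over all $x$ are $\mu^\pm$, $\mu^0$, and $\mathfrak p=\frac12(\mu^++\mu^0)$.
- $\beta$ is half the sum of $\mu^0_x$ over the non-real singular points.
- A singular point is *essential* if $\mu_x^0\ne0$ (this condition is misprinted in [F2, 1.3]). The curve $\mathbb CA''$ is $\mathbb CA$ without its essential points, and $\mathbb CA'=\mathbb CA''\cup\mathbb RA$.

Put
$$P=\tfrac12(k-1)(k-2)-\mathfrak p,\qquad N=\tfrac32k(k-1)+\tfrac12\chi(\mathbb RX)-\tfrac12\mu^-,$$
$$m=\min\bigl(\tfrac12(r-\nu-1),\ \tfrac12\tilde b_0(\mathbb CA''),\ \tilde b_0(\mathbb CA'),\ \beta\bigr).$$

**1.3.2. Theorem.** *If $\overline X$ is a rational homology manifold near $\mathbb RX$, then the inertia indices $\sigma_\pm$ and the nullity $\sigma_0$ of $\psi$ satisfy*
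$$\begin{aligned}\sigma_+&\le P+m, &\qquad \sigma_++\sigma_0&\le P+(r-\nu),\\ \sigma_-&\le N-\beta+m, &\qquad \sigma_-+\sigma_0&\le N-\beta+(r-\nu).\end{aligned}$$

This contains [F2, Theorem 1.3.1]. There $\frac12(r-\nu)$ stands in place of $\frac12(r-\nu-1)$, and all the bounds except the one for $\sigma_+$ have an extra summand $\beta$. The proof uses one resolution of $X$, classical facts on complex surfaces, and the Smith sequence.

### 1.4. Conventions

Homology has rational coefficients, except in the Appendix. A cycle and its support are denoted by the same letter. For a function with value $c_j$ on $S_j$, where the $S_j$ form a finite semi-algebraic partition, the integral is $\sum c_j\chi_c(S_j)$; see [V2]. Triangulation, the curve selection lemma and Hardt's triviality theorem are used as in [BCR].

### 1.5. Acknowledgement of sources

Computing intersections by an imaginary shift is the method of [Ar] and [F2]. The sweeping argument is modelled on Hadwiger's construction of the Euler characteristic [Ha]. The use of curve selection in 2.2.2 follows Milnor [Mi, §3] and Durfee [D2]. Theorem 2.3.1 is analogous to Kashiwara's index theorem [KS, Ch. IX], which is not used. The general scheme of §3 and the Smith estimates come from [Ar, V1, F2], and a resolution is used for a related purpose in [F2, 4.2].

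## §2. Complex intersection of real cycles

### 2.1. Imaginary shifts

Embed the ambient projective space in the Euclidean space of Hermitian matrices, sending a line to its orthogonal projector. Then conj is a linear isometry, and $R=\mathbb RX$ is the part of $\mathbb CX$ lying in the subspace $\mathbb R^n$ of real matrices. Fubini–Study balls are cut out by Euclidean balls. Below, $i$ denotes the complex structure of the projective space. If $v$ is a real tangent vector, then $iv$ is anti-invariant, hence orthogonal to $\mathbb R^n$.

Fix a conj-invariant complex algebraic Whitney stratification of $\mathbb CX$. The connected components of the real parts of its strata will be called *real strata*. Let $T_x$ be the tangent space to the real stratum through $x\in R$.

The shifts, which are needed already to define $\lambda_x$, are provided by Verdier's vector fields. A field $\eta$, smooth on the strata and tangent to them, is *rugose* if near each point $z_0$ one has $|\eta(z)-\eta(z')|\le C|z-z'|$ for $z$ in the stratum of $z_0$ and $z'\in\mathbb CX$. Such fields are continuous. They are preserved by sums, by conj, and by multiplication by smooth complex functions. A complex Whitney stratification satisfies Verdier's condition (w) [Te], so the following hold [Ve, 4.6 and 4.8].

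- A smooth vector field lifts to a rugose field under any analytic map that is submersive on the strata.
- A rugose field on the compact set $\mathbb CX$ generates a continuous flow.

From now on a *field* means a conj-invariant rugose field on $\mathbb CX$. Every $v\in T_x$ is the value of a field. To see this, lift the constant field $v$ near $x$ under the orthogonal projection to the tangent space of the stratum, cut it off, and average it with its conjugate.

Since $\eta$ is uniformly continuous, the flow $\varphi^t$ of $i\eta$ satisfies
$$\varphi^t(y)=y+t\,i\eta(y)+o(t)\quad\text{uniformly in }y.\tag{2-1}$$
Hence *a compact subset of $R$ on which $\eta$ has no zeros is moved off $R$ for all small $t>0$.*

Fix a $d$-cycle $\Delta$ in $R$, an open set $O\subset\mathbb CX$ containing it, and a class
$$u\in H^d(O,\,O-R).$$
In 2.4, $u$ will be "intersection with $\Gamma$". Until then it is arbitrary, and so are the singularities of $X$.

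Let $D\subset R$ be a compact semi-algebraic set with frontier $\partial D$ in $R$. Let $\Delta_D$ be the part of $\Delta$ lying in $D$, taken in a common triangulation. The boundary of $\Delta_D$ lies in $\partial D$. So if $\eta$ has no zeros on $\partial D$, we can put
$$\operatorname{ind}(D,\eta)=u(\varphi^t\Delta_D)\qquad\text{for small }t>0.$$
Clearly $\operatorname{ind}(R,\eta)=u(\Delta)$. The index has three further properties.

**(a)** *If the fields $(1-s)\eta_0+s\eta_1$, $0\le s\le1$, have no zeros on $\partial D$, then $\eta_0$ and $\eta_1$ have the same index.* Indeed, by (2-1) the homotopy $\varphi_0^{(1-s)t}\varphi_1^{st}$ keeps $\partial D$ off $R$.

**(b)** *If $\eta$ has no zeros on $\partial D_1\cup\partial D_2$, then the sum of its indices on $D_1\cup D_2$ and $D_1\cap D_2$ equals the sum of its indices on $D_1$ and $D_2$.* Indeed, the corresponding identity holds for the chains $\Delta_D$.

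**(c)** *If $\eta$ has no zeros on a compact set containing $\partial D$, $\partial D'$ and the symmetric difference of $D$ and $D'$, then $\operatorname{ind}(D,\eta)=\operatorname{ind}(D',\eta)$.* Indeed, the whole chain $\Delta_D-\Delta_{D'}$ is moved off $R$.

### 2.2. The index of a basic set

A finite system $f=(f_j)$ of polynomials on $\mathbb R^n$ defines the *basic set*
$$D(f)=\{x\in R: f_j(x)\le0\text{ for all }j\},$$
with *faces* $F_j=D(f)\cap\{f_j=0\}$. Call $f$ *regular* if at each $x\in D(f)$ there is $v\in T_x$ with $df_j(v)>0$ for all the faces $F_j$ through $x$. Call a field $\eta$ *outward* if $df_j(\eta)>0$ on $F_j$ for every $j$.

**2.2.1. Lemma.** *A regular system $f$ has an outward field $\eta$. The number $\operatorname{ind}f=\operatorname{ind}(D(f),\eta)$ does not depend on $\eta$, and is constant in a continuous family of regular systems with connected base.*

*Proof.* A field with value $v$ at $x$ satisfies the required inequalities near $x$. These inequalities are convex, so an invariant partition of unity gives an outward field. By convexity and (a), the index does not depend on its choice.

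By compactness, $\eta$ remains outward for all systems $f'$ close to $f$, and it has no zeros on $B=\{x\in R:|\max_jf_j(x)|\le\tau\}$ for some $\tau>0$. If all $|f_j-f_j'|\le\tau$ on $R$, then (c) applies to $D(f)$, $D(f')$ and $B$. ∎

**2.2.2. Lemma.** *For any system $f$ there is $\varepsilon_0>0$ such that $f-\varepsilon=(f_j-\varepsilon_j)$ is regular whenever all $\varepsilon_j\in(0,\varepsilon_0]$.*

*Proof.* Call $x\in R$ *bad* if no $v\in T_x$ satisfies $df_j(v)>0$ for all those $j$ for which $f_j(x)>0$. By compactness, it suffices to show that the closure of the set of bad points misses $D(f)$.

This set is semi-algebraic. If its closure meets $D(f)$, curve selection gives a semi-algebraic arc $x(s)$ with $x(0)\in D(f)$ and $x(s)$ bad for $s>0$. For small $s>0$ the arc is smooth and lies in one real stratum, and each function $f_j(x(s))$ has a derivative of constant sign. If $f_j(x(s))>0$, this derivative is positive, because $f_j(x(0))\le0$. So the velocity vector $x'(s)$ shows that $x(s)$ is not bad, a contradiction. ∎

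By these lemmas, $\operatorname{ind}(f-\varepsilon)$ has the same value for all small positive $\varepsilon_j$. For $K=D(f)$, denote this value by $I(K)$.

It depends only on $K$. Suppose that $D(f)=D(g)$, and consider the joint system $(f-\varepsilon,\,g-\varepsilon')$, whose index is constant for small positive $\varepsilon,\varepsilon'$. For $\varepsilon\ll\varepsilon'$ it has the same set and the same non-empty faces as $f-\varepsilon$. For $\varepsilon'\ll\varepsilon$ it has the same set and the same non-empty faces as $g-\varepsilon'$.

Put $\lambda(x)=I(\{x\})$. Defining $\{x\}$ by the inequality $|y-x|^2\le0$, we see that $\lambda(x)$ is the index of an outward field on a small ball around $x$.

### 2.3. The integration formula

**2.3.1. Theorem.** *For every basic set $K$ one has $I(K)=\int_K\lambda\,d\chi$. In particular, $u(\Delta)=\int_R\lambda\,d\chi$.*

Call a function $\Phi$ on basic sets a *stable valuation* if $\Phi(\varnothing)=0$ and, for every basic $K$, every linear function $g$ and every $t\in\mathbb R$,
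$$\Phi(K\cap\{g\le t\})+\Phi(K\cap\{g\ge t\})=\Phi(K)+\Phi(K\cap\{g=t\}),\tag{2-2}$$
$$\Phi(K\cap\{g\le t+s\})=\Phi(K\cap\{g\le t\})\quad\text{for all sufficiently small }s>0.\tag{2-3}$$
The theorem follows from the next three lemmas, the last being applied to the difference of its two sides.

**2.3.2. Lemma.** *$I$ is a stable valuation.*

**2.3.3. Lemma.** *The function $\lambda$ is constant on the real strata, and $K\mapsto\int_K\lambda\,d\chi$ is a stable valuation.*

**2.3.4. Lemma.** *A stable valuation that vanishes on points is zero.*

*Proof of Lemma 2.3.2.* Clearly $I(\varnothing)=0$. Let $K=D(f)$, and replace $g$ by $g-t$, so that $t=0$.

For small $\varepsilon>0$, the four terms of (2-2) are the indices of the regular systems defining
$$D=D(f-\varepsilon),\qquad D_\pm=D\cap\{\pm g\le\varepsilon\},\qquad D_+\cap D_-.$$
At a point of $D$, at most one of the equalities $g=\varepsilon$, $g=-\varepsilon$ holds. So the regularity of $D$, $D_+$ or $D_-$ supplies a vector that is outward for all the faces of these four sets through the point. Patching as in 2.2.1 gives one field that is outward for all four sets. Since $D=D_+\cup D_-$, property (b) gives (2-2).

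For (2-3), take $\varepsilon_0$ from Lemma 2.2.2 for the system $(f,g)$, and let $0<s<\varepsilon_0$. For small $\varepsilon>0$, the index of $(f-\varepsilon,\ g-s-\varepsilon)$ computes both sides. ∎

*Proof of Lemma 2.3.3.* Let $x_0$ lie in a real stratum $S$. By Whitney's condition (b), if distinct points $x\in S$ and $y\in R$ are close enough to $x_0$, then $y-x$ is not orthogonal to the tangent space $T_y\oplus iT_y$ of the stratum of $y$. It is orthogonal to $iT_y$, so it is not orthogonal to $T_y$.

Thus the systems $|y-x|^2-\rho^2$ are regular for all $x\in S$ near $x_0$ and all $\rho$ in a fixed interval $(0,\rho_0]$. By Lemma 2.2.1, $\lambda$ is locally constant on $S$, hence constant.

Property (2-2) for the integral is the additivity of $\chi_c$. For small $s$, Hardt's theorem identifies each set $S\cap K\cap\{t<g\le t+s\}$ with a product $F\times(0,s]$. Such a product has $\chi_c=0$, which gives (2-3). ∎

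*Proof of Lemma 2.3.4.* Use induction on the number of coordinates of $\mathbb R^n$ that are not constant on $K$. If there are none, $K$ is a point or is empty. Otherwise let $g$ be such a coordinate, and put
$$a(t)=\Phi(K\cap\{g\le t\}),\qquad b(t)=\Phi(K\cap\{g\ge t\}).$$
By induction $\Phi(K\cap\{g=t\})=0$, so (2-2) gives $a(t)+b(t)=\Phi(K)$.

By (2-3), every $t$ has a right neighborhood on which $a$ is constant. By (2-3) for $-g$, it has a left neighborhood on which $b$, and therefore $a$, is constant. So $a$ is constant on $\mathbb R$. But $a(t)=0$ for $t\ll0$, and $a(t)=\Phi(K)$ for $t\gg0$. ∎

### 2.4. Proof of Theorem 1.3.1

Let $Y=\mathbb CX$ in the case (1-1) and $Y=\overline X$ in the case (1-2). Let $p:\mathbb CX\to Y$ be the identity or the quotient map. By hypothesis, $\Gamma\cap\Delta$ has an open neighborhood $W\subset Y$ that is an oriented rational homology manifold. Put $W'=W\cup(Y-\Gamma)$; this open set contains $\Delta$. By duality and excision, intersection with $\Gamma$ is a class in
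$$H^d(W,\,W-\Gamma)=H^d(W',\,W'-\Gamma).$$
Let $O=p^{-1}(W')$, and let $u\in H^d(O,O-R)$ be the pull-back of this class.

Then $u(\Delta)=\langle\Gamma,\Delta\rangle_Y$. Moreover, $\lambda(x)=0$ for $x\notin\Gamma\cap\Delta$, since a small ball around such a point misses $\Gamma$ or $\Delta$. In view of Theorem 2.3.1, it remains to check that for $x\in\Gamma\cap\Delta$ the number $\lambda(x)$ is the linking number of 1.3.

By definition, $\lambda(x)=u(\varphi^t\Delta_B)$, where $B$ is a small ball around $x$ and $\varphi^t$ comes from an outward field $\eta$. The linking number is the value of $u$ on the cone over $\delta_{i\xi}$. These two chains lie in a contractible neighborhood $U\subset O$ of $x$ and have boundaries $\varphi^t\delta$ and $\delta_{i\xi}$. So it suffices to show that these boundaries are homologous in $U-R$.

This is obvious if the shift defining $\delta_{i\xi}$ is taken to be $\varphi^t$, and it holds for any other choice as well. Take real affine coordinates $z_j$ centered at $x$ in which the balls around $x$ are round, and put $h=\operatorname{Im}\sum z_j^2$. Then $h=0$ on $R$. At a real point $y$ we have $dh(i\xi)=2\sum y_j\xi_j$, which is positive for outward $\xi$. So $\delta_{i\xi}$ lies in $\{h>0\}$, and $h$ increases along the flow $\varphi$ near $\mathbb RM_x$.

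Fix a small $t>0$; then $h>0$ on $\varphi^t\delta$. If the shift from $\delta$ to $\delta_{i\xi}$ is small enough, $\varphi^t$ carries its whole track into $\{h>0\}$. The cycles $\varphi^\tau\delta_{i\xi}$, $0\le\tau\le t$, also lie there. Hence
$$\delta_{i\xi}\sim\varphi^t\delta_{i\xi}\sim\varphi^t\delta\qquad\text{in }U\cap\{h>0\}\subset U-R.\qquad ∎$$

## §3. Generalized Arnold–Viro inequalities

### 3.1. Proof of Theorem 1.3.2

Let $\mathbb CZ\to\mathbb CX$ be the minimal resolution, which inherits the real structure, and let $q$ be its irregularity. Let $j:H_2(\mathbb RX)\to H_2(\overline X)$ be the inclusion homomorphism. The theorem follows from two lemmas.

**3.1.1. Lemma.** *One has $b_3(\mathbb CX)=2q$ and $b_3(\overline X)=q\le\beta$. The image of $j$ lies in a subspace $V$ carrying a non-degenerate form that induces $\psi$ and has inertia indices*
$$b^+=P+q,\qquad b^-=N-\beta+q.$$

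**3.1.2. Lemma.** *Let $T\subset\mathbb CA$ be a finite set, viewed also as a subset of $\mathbb CX$. Then*
$$b_1(\mathbb CX-T)\le\tilde b_0(\mathbb CA-T),\qquad b_3(\mathbb CX)\le r-\nu-1,\qquad b_3(\overline X,\mathbb RX)\le r-\nu.$$

A subspace on which $\pm\psi$ is positive definite is embedded by $j$ in $V$. A subspace on which $\pm\psi\ge0$ has image of dimension at most $b^\pm$. Therefore
$$\sigma_\pm\le b^\pm,\qquad\sigma_\pm+\sigma_0\le b^\pm+\dim\ker j.$$
The exact sequence of the pair $(\overline X,\mathbb RX)$ gives
$$q+\dim\ker j=b_3(\overline X,\mathbb RX)\le r-\nu.$$
This proves the two bounds for $\sigma_\pm+\sigma_0$.

For the other two we need $q\le m$. The lemmas give $q\le\beta$ and $2q\le r-\nu-1$ directly. Let $T''$ be the set of essential points, and $T'$ the set of non-real essential points. Then $\mathbb CX-T''$ and $\overline X-\overline{T'}$ are oriented rational homology manifolds. Duality and Lemma 3.1.2 give
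$$2q=b_3(\mathbb CX)=b_1(\mathbb CX-T'')\le\tilde b_0(\mathbb CA''),$$
$$q=b_3(\overline X)=b_1(\overline X-\overline{T'})\le b_1(\mathbb CX-T')\le\tilde b_0(\mathbb CA').\qquad ∎$$

Lemma 3.1.2 is proved in the Appendix.

### 3.2. Proof of Lemma 3.1.1

We use classical facts about an isolated hypersurface singularity $x$ of a complex surface, with link $\mathbb CM_x$ and exceptional curve $E_x$. The intersection form on $H_2(E_x)$ is negative definite [Mu], and consequently $H_1(\mathbb CM_x)\cong H_1(E_x)$. The dimension of this space is $\mu_x^0$. The geometric genus of the singularity is $\frac12(\mu_x^++\mu^0_x)$ [D1].

Put $E=\bigcup E_x$. The homology of a quotient by conj is the invariant part of the homology upstairs. A real singular point contributes $H_1(\overline M_x)=0$ to $H_1(\overline E)$, by hypothesis. A conjugate pair of singular points contributes a space of dimension $\mu^0_x$. Hence $b_1(\overline E)=\beta$.

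Since conj interchanges the Hodge types $(a,b)$ and $(b,a)$ in the cohomology of $\mathbb CZ$, we have $b_1(\overline Z)=b_3(\overline Z)=q$. For the same reason, the invariant real part of $H^{2,0}\oplus H^{0,2}$ has dimension $p_g(Z)$; it is positive definite. The invariant real part of $H^{1,1}$ is orthogonal to an anti-invariant ample class, so it is negative definite by the Hodge index theorem. Thus $b_2^+(\overline Z)=p_g(Z)$.

Let $V\subset H_2(\overline Z)$ be the orthogonal complement of the negative definite subspace $H_2(\overline E)$. It is non-degenerate, with $b^+=p_g(Z)$. Resolving the singularities lowers $\chi(\mathcal O)$ by the sum of their genera, so
$$1-q+p_g(Z)=\chi(\mathcal O_X)-\mathfrak p=1+\tfrac12(k-1)(k-2)-\mathfrak p.$$
This gives $b^+=P+q$.

The space $\mathbb CX$ is obtained from $\mathbb CZ$ by collapsing each $E_x$ to a point. The map $H_2(E)\to H_2(\mathbb CZ)$ is injective, and $H_1(\mathbb CX)=0$ by Lemma 3.1.2 with $T=\varnothing$. So the sequence of the pair $(\mathbb CZ,E)$ gives $H_3(\mathbb CX)\cong H_3(\mathbb CZ)$, and its invariant part gives an exact sequence
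$$0\to V\to H_2(\overline X)\to H_1(\overline E)\to H_1(\overline Z)\to0.\tag{3-1}$$
This proves the claims on $b_3$ and the inequality $q\le\beta$. It also gives
$$\dim V=b_2(\overline X)-\beta+q=\chi(\overline X)-2-\beta+2q.$$
Now $2\chi(\overline X)=\chi(\mathbb CX)+\chi(\mathbb RX)$, and
$$\chi(\mathbb CX)=6-\chi(\mathbb CA)=4k^2-6k+6-(\mu^++\mu^0+\mu^-).$$
Hence $\chi(\overline X)-2=P+N$, and $b^-=\dim V-b^+=N-\beta+q$.

Finally, since $H_1(\overline M_x)=0$ at the real singular points, any $2$-cycle in $\mathbb RX$ can be pushed off these points by a homology supported near them in $\overline X$. This does not change intersection numbers. The new cycle lies in $\overline Z-\overline E$, so its class belongs to $V$. Therefore $j$ takes values in $V$, embedded by (3-1), and the form of $V$ induces $\psi$. ∎

**Remark.** Take $f=\prod_{a=1}^3(x^2+y^2-az^2)$. Then $\mathbb RX$ consists of two tori, so $\sigma_\pm=0$ and $\sigma_0=2$. There are two non-real singular points of type $\widetilde E_8$, each with $(\mu_x^+,\mu_x^0,\mu_x^-)=(0,2,8)$. Here $P=-1$, $N=1$, $\beta=2$, $m=1$ and $r-\nu=3$, so all four inequalities of Theorem 1.3.2 are equalities.

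## §4. Appendix. The Smith estimates

*Proof of Lemma 3.1.2.* It suffices to prove the bounds with coefficients in $\mathbb Z/2$. A simplicial involution of a polyhedron $Y$, with fixed set $F$ and quotient $Q$, has the exact Smith sequence [Br, Ch. III]
$$\cdots\to H_{l+1}(Q,F)\to H_l(Q,F)\oplus H_l(F)\to H_l(Y)\to H_l(Q,F)\to\cdots$$
The second component of the first map is the boundary map $\partial$ of the pair $(Q,F)$.

Apply it to the deck transformation of $Y=\mathbb CX-T$, so that $Q=\mathbb CP^2-T$ and $F=\mathbb CA-T$. Since $H_1(Q)=0$, the map $\partial$ is injective on $H_1(Q,F)$ and sends $H_2(Q,F)$ onto $H_1(F)$. Hence $b_1(Y)\le b_1(Q,F)=\tilde b_0(F)$.

For $Y=\mathbb CX$ and $\dim F\le2$, the sequence begins with
$$0\to H_4(Q,F)\to H_4(Y)\to H_4(Q,F)\to H_3(Q,F)\to H_3(Y)\to H_3(Q,F).\tag{4-1}$$
For the deck transformation, the first three groups are $\mathbb Z/2$. Since $H_3(\mathbb CP^2)=0$, the map $\partial$ identifies $H_3(Q,F)$ with the kernel of $H_2(\mathbb CA)\to H_2(\mathbb CP^2)$, which has dimension $r-\nu$. In particular $\partial$ is injective, so the last arrow of (4-1) is zero. Hence $b_3(\mathbb CX;\mathbb Z/2)=r-\nu-1$.

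For the involution conj, the sequence (4-1) then gives
$$b_3(\overline X,\mathbb RX;\mathbb Z/2)\le b_4(\mathbb CX;\mathbb Z/2)+b_3(\mathbb CX;\mathbb Z/2)=r-\nu.\qquad ∎$$
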